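\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rad}{\operatorname{rad}}

\title{An inclusion--exclusion proof of the comparison theorem for Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hanson and Igusa proved that the Euler characteristic of the relation complex of a Nakayama algebra counts the components of weight one in its resolution quiver. Their proof is an induction which ends at a calculation of Igusa and Zacharia. We prove the theorem by evaluating one alternating sum in two ways, with no induction and no appeal to earlier results. We also include short proofs of the criteria for finite global dimension which the theorem compares.
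\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $\Lambda$ be a Nakayama algebra, presented as the path algebra of an oriented cycle modulo monomial relations. Two combinatorial objects detect whether $\Lambda$ has finite global dimension. One is the resolution quiver $R(\Lambda)$ of Ringel \cite{Rin}, which records the lengths of the indecomposable projective modules. Each of its components carries a positive integer, called its weight.

\begin{customthm}{A}[Shen \cite{She17}]\label{thm A}
The global dimension of $\Lambda$ is finite precisely when $R(\Lambda)$ is connected and of weight $1$.
\end{customthm}

The other is the relation complex $L(\Lambda)$, a simplicial complex which records the sets of relations that fail to cover the cycle. It arose in the work of Igusa and Zacharia on the cyclic homology of monomial algebras.

\begin{customthm}{B}[Igusa--Zacharia \cite{IZ}]\label{thm B}
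The global dimension of $\Lambda$ is finite precisely when $\chi(L(\Lambda))=1$.
\end{customthm}

The main theorem of \cite{HI} explains why these tests agree.

\begin{customthm}{C}[Hanson--Igusa \cite{HI}]\label{thm C}
Let $\Lambda$ be a Nakayama algebra, cyclic or not. Then $R(\Lambda)$ has exactly $\chi(L(\Lambda))$ components of weight $1$.
\end{customthm}

The proof in \cite{HI} deletes the leaves of $R(\Lambda)$ one at a time. At each step it passes to a smaller algebra, finds the relations of that algebra, and checks that the weights and the homotopy type of the relation complex have not changed. The process stops at a self-injective algebra, where the Euler characteristic is taken from \cite[Theorem 4.4]{IZ}.

In this paper we prove Theorem \ref{thm C} by a direct count. A set of relations is a simplex exactly when one of its members ends at an uncovered vertex. We mark such vertices, with signs, and sum first over the sets of relations which allow a given marking. Everything cancels except one term for each cycle of weight $1$. The complete argument consists of Lemmas \ref{lem: cuts} and \ref{lem: exposed} and the calculation which opens Section \ref{sec: comparison}. It uses only the definitions.

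The induction in \cite{HI} also yields Theorems \ref{thm A} and \ref{thm B} and the following sharper form of Theorem \ref{thm B}.

\begin{customthm}{B'}[Hanson--Igusa \cite{HI}]\label{thm Bp}
The global dimension of $\Lambda$ is finite precisely when $L(\Lambda)$ is contractible.
\end{customthm}

So that none of these conclusions is lost, we prove them in Sections \ref{sec: gldim} and \ref{sec: homotopy}. Those two sections adapt known techniques and are not needed for Theorem \ref{thm C}. Section \ref{sec: comments} discusses related work, in particular the results on circular arcs in \cite{AAFPP}.

\section{Cycles in the Resolution Quiver}

Let $Q_n$ be the quiver with vertex set $\Z/n$ and arrows $x_i\colon i\to i+1$. An integer will also stand for the vertex it represents. For integers $a\le b$ we write $[a,b]$ for the path $x_ax_{a+1}\cdots x_{b-1}$, which starts at $a$, ends at $b$ and has length $b-a$. This path \emph{covers} the vertices represented by the integers $v$ with $a<v<b$.

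Fix a field $K$. A \emph{Nakayama algebra} is a quotient $\Lambda=KQ_n/I$, where $I$ is generated by a nonempty set of paths of positive length, none of which is a subpath of another. These paths are the \emph{relations}. The algebra is \emph{cyclic} if they all have length at least two. As in \cite{HI}, relations of length one are permitted, so linear Nakayama algebras and their products are included. Of two paths ending at the same vertex, one is a subpath of the other. Hence \emph{at most one relation ends at each vertex}.

A path is zero in $\Lambda$ if and only if it contains a relation. For $a\in\Z$, let
\[
z_a=[a,F(a)]
\]
be the shortest zero path starting at $a$. The nonzero paths starting at $a$ form a basis of the projective right module $P_a=e_a\Lambda$, so its length is $|P_a|=F(a)-a$. Since $F(a+n)=F(a)+n$, the function $F$ induces a map $f\colon\Z/n\to\Z/n$. This is Gustafson's function \cite{Gus}.

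\begin{define}[Ringel \cite{Rin}]
The \emph{resolution quiver} $R(\Lambda)$ has vertex set $\Z/n$ and an arrow $a\to f(a)$ for each vertex $a$. The \emph{weight} of an oriented cycle with vertex set $C$ is $\frac1n\sum_{a\in C}|P_a|$.
\end{define}

Exactly one arrow leaves each vertex, so each component of $R(\Lambda)$ contains exactly one oriented cycle. The weight of the component is the weight of that cycle.

Any nonempty set $C$ of vertices cuts $Q_n$ into $|C|$ paths, each running from a vertex of $C$ to the next one. We call them the \emph{pieces} of $C$. When $|C|=1$, the only piece is a full turn. A piece uses no arrow twice, so no relation occurs twice in it.

\begin{lem}\label{lem: cuts}
The following are equivalent for a nonempty set $C$ of vertices.
\begin{enumerate}
\item $C$ is the vertex set of an oriented cycle of weight $1$ in $R(\Lambda)$.
\item Every piece of $C$ ends with a relation and contains no other relation.
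\end{enumerate}
\end{lem}

\begin{proof}
A piece $[a,b]$ equals $z_a$ exactly when it contains a relation and $[a,b-1]$ does not. At most one relation ends at $b$, so (2) says that the pieces of $C$ are the paths $z_a$ with $a\in C$. If this holds, then $f$ sends each vertex of $C$ to the next one and the lengths $|P_a|$ add up to $n$, which gives (1). Conversely, if (1) holds, then the paths $z_a$ with $a\in C$, taken in the order of the cycle, compose to a closed path of length $n$. It goes once around $Q_n$, so these paths are the pieces of $C$.
\end{proof}

\begin{ex}\label{ex: quivers}\
\begin{enumerate}
\item Let $\Lambda_1$ be $KQ_5$ modulo $x_1x_2$, $x_2x_3$, $x_3x_4x_5$, $x_4x_5x_1$. The modules $P_1,\dots,P_5$ have lengths $2,2,3,3,3$, and the resolution quiver is
\[
5\to3\rightleftarrows1\qquad\qquad 2\rightleftarrows4.
\]
Both cycles have weight $1$. The pieces of $\{1,3\}$ are $x_1x_2$ and $x_3x_4x_5$, and those of $\{2,4\}$ are $x_2x_3$ and $x_4x_5x_1$.
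\item Let $\Lambda_2$ be $KQ_3$ modulo $x_1x_2$, $x_2x_3$. The arrows of $R(\Lambda_2)$ are $2\to1\to3$ and a loop of weight $1$ at $3$. The piece $x_3x_1x_2$ of $\{3\}$ contains just one relation, at its end.
\item Let $\Lambda_3$ be $KQ_3$ modulo all paths of length two. Then $R(\Lambda_3)$ is a single cycle of weight $2$.
\end{enumerate}
\end{ex}

\section{Simplices of the Relation Complex}

\begin{define}[\cite{IZ,HI}]
The simplices of the \emph{relation complex} $L(\Lambda)$ are the nonempty sets $T$ of relations such that some vertex of $Q_n$ is covered by no member of $T$.
\end{define}

Thus the $0$-simplices are the relations of length at most $n$, and $\chi(L(\Lambda))$ is the sum of $(-1)^{|T|-1}$ over all simplices $T$. The complex may be empty, in which case $\chi(L(\Lambda))=0$. By \cite{IZ}, its reduced homology, shifted by one, is the degree $n$ part of the cyclic homology of $\rad\Lambda$. We will not need this fact.

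\begin{define}
A vertex is \emph{exposed} by a set $T$ of relations if some member of $T$ ends at it and no member of $T$ covers it. We write $E(T)$ for the set of exposed vertices.
\end{define}

\begin{lem}\label{lem: exposed}
A set $T$ of relations is a simplex of $L(\Lambda)$ if and only if $E(T)\neq\emptyset$.
\end{lem}

\begin{proof}
If $T$ exposes a vertex, then $T$ is nonempty and does not cover that vertex. Conversely, let $T$ be a simplex and $v$ an uncovered vertex. A path which covers $v-1$ either covers $v$ or ends at $v$. So, if no member of $T$ ends at $v$, then $v-1$ is also uncovered. Walking backwards from $v$, we therefore stay on uncovered vertices up to and including the first one at which a member of $T$ ends. That vertex is exposed.
\end{proof}

\begin{ex}
The relations of $\Lambda_1$ cover the sets $\{2\}$, $\{3\}$, $\{4,5\}$, $\{5,1\}$. All four are needed to cover $Q_5$, so $L(\Lambda_1)$ is the boundary of a tetrahedron. Its edge $\{x_1x_2,x_2x_3\}$, for instance, exposes only the vertex $4$. Similarly, $L(\Lambda_2)$ is an edge and $L(\Lambda_3)$ is the boundary of a triangle. The Euler characteristics $2,1,0$ are the numbers of cycles of weight $1$ in Example \ref{ex: quivers}.
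\end{ex}

\section{Comparison by Inclusion--Exclusion}\label{sec: comparison}

We first prove Theorem \ref{thm C} and then turn to the three criteria for finite global dimension.

\begin{proof}[Proof of Theorem \ref{thm C}]
The sum of $(-1)^{|C|-1}$ over the nonempty subsets $C$ of a finite set is $1$ if the set is nonempty and $0$ otherwise. By Lemma \ref{lem: exposed}, with $T$ ranging over all sets of relations,
\begin{equation}\label{eq: count}
\chi(L(\Lambda))
=\sum_{T}(-1)^{|T|-1}\sum_{\emptyset\neq C\subseteq E(T)}(-1)^{|C|-1}
=\sum_{C\neq\emptyset}\ \ \sum_{T\,:\,C\subseteq E(T)}(-1)^{|T|-|C|}.
\end{equation}
Fix $C$ and consider the last sum over $T$. A relation covers no vertex of $C$ exactly when it lies in a piece of $C$. So $C\subseteq E(T)$ means that every member of $T$ lies in a piece, and that every piece ends with a member of $T$.

If some piece does not end with a relation, there is no such $T$. Otherwise, let $T_0$ consist of the $|C|$ relations with which the pieces end, and let $T_1$ consist of all relations lying in pieces. The sum over $T$ is then
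\[
\sum_{T_0\subseteq T\subseteq T_1}(-1)^{|T|-|T_0|}
=\begin{cases}1&\text{if }T_0=T_1,\\0&\text{otherwise.}\end{cases}
\]
Thus $C$ contributes $1$ to \eqref{eq: count} if every piece ends with a relation and contains no other, and it contributes $0$ in all other cases. By Lemma \ref{lem: cuts}, the total is the number of cycles of weight $1$ in $R(\Lambda)$.
\end{proof}

\begin{ex}
For $\Lambda_1$, the set $C=\{1,2\}$ gives no terms in \eqref{eq: count}, because its piece $x_1$ does not end with a relation. For $C=\{1\}$ we have $T_0=\{x_3x_4x_5\}$ and $T_1=T_0\cup\{x_1x_2,x_2x_3\}$, giving four terms which cancel. The only sets with a nonzero contribution are $\{1,3\}$ and $\{2,4\}$.
\end{ex}

\subsection{Global dimension of $\Lambda$}\label{sec: gldim}

The path $[a,F(a+1)]$ contains $z_{a+1}$, so $F(a)\le F(a+1)$. Suppose that $m$ vertices of $R(\Lambda)$ lie on oriented cycles, and let
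\[
X=\{\cdots<c_{-1}<c_0<c_1<\cdots\}
\]
be the set of integers representing them. Then $c_{k+m}=c_k+n$. Since $f$ permutes these vertices and $F$ commutes with adding $n$, the map $F$ permutes $X$. It is nondecreasing and satisfies $F(a)>a$. Hence there is an integer $d\ge1$ such that
\[
F(c_k)=c_{k+d}\qquad\text{for all }k.
\]
The next lemma recovers the result of \cite{She14} that all components have the same weight.

\begin{lem}\label{lem: weights}
$R(\Lambda)$ has $g=\gcd(m,d)$ components, each of weight $d/g$.
\end{lem}

\begin{proof}
On the vertices $c_k$, the map $f$ acts as $k\mapsto k+d$ on $\Z/m$. So there are $g$ cycles, each with $m/g$ vertices. Along the cycle through $c_k$, the lengths $|P_{c_j}|=c_{j+d}-c_j$ add up to $c_{k+md/g}-c_k=nd/g$.
\end{proof}

\begin{prop}\label{prop: gldim}
$\Lambda$ has finite global dimension if and only if $d=1$.
\end{prop}

\begin{proof}
For $a\le b\le F(a)$ put $M(a,b)=P_a/\rad^{b-a}P_a$, a module of length $b-a$. If $a<b$, the kernel of the projective cover $P_a\to M(a,b)$ is generated by the path $[a,b]$ and has length $F(a)-b$. Thus $\Omega M(a,b)\cong M(b,F(a))$. Define $a_0=a$, $a_1=b$ and $a_{k+2}=F(a_k)$. This sequence is nondecreasing, and the syzygies of $M(a,b)$, up to the first zero one, are the modules $M(a_k,a_{k+1})$. So $M(a,b)$ has finite projective dimension if and only if two consecutive terms of the sequence are equal.

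If $d\ge2$, then $M(c_0,c_1)$ has the sequence $c_0<c_1<c_d<c_{d+1}<c_{2d}<\cdots$, and its projective dimension is infinite.

If $d=1$, take any $M(a,b)$ with $a<b$, and choose $k$ so large that $a_k$ and $a_{k+1}$ lie in $X$. Then $a_k\le a_{k+1}\le a_{k+2}$, and $a_{k+2}=F(a_k)$ is the successor of $a_k$ in $X$. So $a_{k+1}$ equals $a_k$ or $a_{k+2}$. In particular, every simple module $M(a,a+1)$ has finite projective dimension, and the global dimension is finite.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm A} and \ref{thm B}]
By Lemma \ref{lem: weights}, $R(\Lambda)$ is connected and of weight $1$ if and only if $d=1$. By the same lemma and Theorem \ref{thm C}, $\chi(L(\Lambda))$ equals $d$ when $d$ divides $m$, and equals $0$ otherwise. So $\chi(L(\Lambda))=1$ is also equivalent to $d=1$. Now apply Proposition \ref{prop: gldim}.
\end{proof}

\subsection{Homotopy type of $L(\Lambda)$}\label{sec: homotopy}

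The sets $X_k=F^k(\Z)$ decrease as $k$ grows, and $X_k=X$ for large $k$. Every $z_a$ ends with a relation, and every relation is some $z_a$. So $X_1$ is the set of integers at which a relation ends. For $t\in X_1$, let $y_t$ be the relation ending at $t$.

For an integer $v<t$, the path $[v,t]$ is nonzero exactly when it is shorter than $y_t$. Writing $y_t=[s,t]$, we get $s<v<t$ if and only if $v<t<F(v)$. Therefore
\begin{equation}\label{eq: cover}
y_t\text{ covers }v\quad\Longleftrightarrow\quad v<t'<F(v)\text{ for some }t'\equiv t\pmod n.
\end{equation}
Let $L_k$ be the subcomplex of $L(\Lambda)$ formed by the simplices whose members all end in $X_k$. Then $L_1=L(\Lambda)$. We write $L_\infty$ for the common value of $L_k$ for large $k$.

\begin{lem}\label{lem: retract}
$L_\infty$ is a deformation retract of $L(\Lambda)$.
\end{lem}

\begin{proof}
Fix $k\ge1$. For $t\in X_k$, let $\rho(t)$ be the largest element of $X_{k+1}$ not exceeding $t$. This commutes with adding $n$, so it defines a map $y_t\mapsto y_{\rho(t)}$ on relations, which we also call $\rho$.

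Let $T$ be a simplex of $L_k$. By Lemma \ref{lem: exposed} it exposes a vertex $v$, and $v\in X_k$. By \eqref{eq: cover}, every integer $t$ with $y_t\in T$ satisfies $t\le v$ or $t\ge F(v)$. Since $F(v)\in X_{k+1}$, the same is true of $\rho(t)$. Hence $T\cup\rho(T)$ does not cover $v$ and is a simplex of $L_k$. It follows that $\rho$ is a simplicial retraction $L_k\to L_{k+1}$, joined to the identity of $L_k$ by a straight-line homotopy. Composing these retractions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Bp}]
If the global dimension is finite, then $d=1$, so no element of $X$ lies strictly between $c_0$ and $F(c_0)=c_1$. By \eqref{eq: cover}, no relation $y_t$ with $t\in X$ covers $c_0$. Thus $L_\infty$ is a full simplex, and $L(\Lambda)$ is contractible by Lemma \ref{lem: retract}. Conversely, a contractible complex has Euler characteristic $1$, so Theorem \ref{thm B} applies.
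\end{proof}

\section{Comments}\label{sec: comments}

The closest work outside representation theory is that of Adamaszek, Adams, Frick, Peterson and Previte-Johnson \cite{AAFPP}, who determine the homotopy type of the nerve of any finite family of circular arcs. It applies here because $L(\Lambda)$ is the nerve of the arcs left uncovered by the relations. They delete dominated vertices until the arcs are evenly spaced, and then treat that case by a double suspension recursion. For Vietoris--Rips complexes of finite subsets of the circle, the answer is expressed through periodic orbits in \cite[Proposition 6.4]{AAM}. This method gives more information than Theorem \ref{thm C}, but, like the proof in \cite{HI}, it needs both a reduction and a separate calculation for the reduced case. The count \eqref{eq: count} needs neither.

A second related result is the formula of Shen and Wu \cite[Section 4]{SW}: if $R(\Lambda)$ has $g$ components of weight $w$, then the Cartan determinant of $\Lambda$, graded by path length, is $(1-q^{nw})^g/(1-q^n)$. Their proof also removes leaves. By Theorem \ref{thm C}, the coefficient of $q^n$ is $1-\chi(L(\Lambda))$, as one would expect from Igusa's work \cite{Igu} relating this determinant to cyclic homology.

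Marking features with signs and changing the order of summation is a standard device. For forbidden subwords it underlies the cluster method of Goulden and Jackson \cite{GJ}. What we have not seen elsewhere is its application to the exposed vertices, which makes the cycles of the resolution quiver appear as the surviving terms.

We claim no new technique in Sections \ref{sec: gldim} and \ref{sec: homotopy}. The description of syzygies by iterating $F$ goes back to Gustafson \cite{Gus}; see also \cite{Rin}. Lemma \ref{lem: weights} is the usual argument for monotone circle maps, as in \cite[Lemma 2.3]{AAM}, and the enumeration of $X$ is used for algebras of finite global dimension in \cite[Lemma 3.7]{HSZ}. Lemma \ref{lem: retract} is a version of the deletion of dominated vertices in \cite{AAFPP,AAM} and of the removal of leaves in \cite{HI}.

\end{document}
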